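\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{On Deterministic Auctions with Private Budgets\\ and Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
When budgets are private, deterministic incentive compatible auctions cannot be Pareto optimal. The usual substitute is to approximate the \emph{liquid welfare}, the sum of the bidders' values with each value capped at the bidder's budget. For one good and $n$ bidders, Dobzinski and Paes Leme~\cite{DPL} gave deterministic ratios of $O(\log n)$ for diminishing marginal valuations and $O(\log^2 n)$ for subadditive valuations, and asked whether a constant is possible. Lu and Xiao~\cite{LX15} reached $34$ by random sampling. To our knowledge, no deterministic auction with a constant ratio has been published, even for one good and additive valuations.

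We give such auctions, and we give them far beyond one good. In all three of our results both valuations and budgets are private.
(1)~For diminishing marginal valuations and \emph{any} convex packing constraint, we obtain the deterministic ratio $(3+\sqrt5)/2<2.62$. This includes divisible sponsored search with several keywords and slots.
(2)~For diminishing marginal valuations and indivisible items under any polymatroid constraint, we obtain the deterministic ratio $3+\epsilon$.
(3)~For multi-unit auctions with subadditive valuations, we obtain the deterministic ratio $3+\epsilon$. With two random bits, the same auction gives $4+\epsilon$ for arbitrary monotone valuations.
\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

An advertiser in a sponsored search auction states how much clicks are worth to him and how much he can spend. The auctioneer can verify neither statement. Moreover, the advertiser's value for one more click may fall as he collects clicks.

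The main tool for auctions with budgets is the clinching auction of Ausubel~\cite{Ausubel}, in the form given by Dobzinski, Lavi, and Nisan~\cite{DLN}. Colini-Baldeschi, Henzinger, Leonardi, and Starnberger~\cite{CHLS} carried it over to sponsored search with many rounds and slots. Their auction raises the price for one bidder at a time. Between two increases it solves a linear program or a matching problem to find the amount that the \emph{other} bidders cannot absorb, and it sells only that amount. The outcome is Pareto optimal if budgets are public and valuations are additive. Neither assumption can be dropped: Pareto optimality is out of reach for deterministic auctions with private budgets~\cite{DLN}, and also with private diminishing marginal valuations~\cite{CHLS,GMP}.

Dobzinski and Paes Leme~\cite{DPL} therefore proposed to approximate the liquid welfare. For one good and private budgets, their deterministic auction has ratio $O(\log n)$ for diminishing marginal valuations and $O(\log^2 n)$ for subadditive valuations. Their main open problem was whether a constant ratio is possible, even for additive valuations. Lu and Xiao~\cite{LX15} gave a \emph{randomized} auction with ratio $34$, which prices the good for one random half of the bidders using the bids of the other half. The deterministic question remained open.

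We answer it affirmatively for every class of valuations considered in~\cite{DPL}. For diminishing marginal valuations, the answer does not depend on there being only one good. If the bidders' quantities may form any point of a compact, convex, downward closed set, we obtain the ratio $\varphi^2=(3+\sqrt5)/2$, where $\varphi$ is the golden ratio. This covers the divisible sponsored search model of~\cite{CHLS}, even with click-through rates that depend on the bidder. For indivisible items we obtain $3+\epsilon$ under every polymatroid constraint, which covers the combinatorial model of~\cite{CHLS}. We know of no earlier guarantee for deterministic auctions with private budgets in either setting.

For one good, divisible or not, we obtain $3+\epsilon$ for subadditive valuations. For arbitrary monotone valuations we improve the randomized ratio from $34$ to $4+\epsilon$. We do not obtain a deterministic constant for arbitrary monotone valuations. Our ratios are also not known to be optimal: the lower bound of~\cite{DPL} is $4/3$.

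{\bf Technical contributions.} Our auctions keep the test of~\cite{CHLS} for what may be sold to a bidder, but they use its result differently.

(1) In~\cite{DLN,CHLS} the demand of a bidder depends on what he has paid so far, and thus on the budgets that the others report. We compute each demand from the bidder's own report only. The test then gives each bidder a price schedule that he cannot influence, and he picks his favorite affordable quantity from it. This makes the auction incentive compatible, but it endangers feasibility. A bidder who gets his first units cheaply can afford more than the demand that was reserved for him. How much more depends on the reports of the others, so their schedules cannot take it into account.

(2) We resolve this by \emph{compressing} the schedule. In the indivisible case, the $k$-th unit is sold at the price at which the $(2k-1)$-th unit would be clinched. A bidder who buys $s$ units then pays at least the clinching price of unit $s$ for half of them. So his purchase is bounded in terms of his budget and that price, however cheap the other half was. We show that every purchase lies between a constant fraction of the bidder's share in one fixed feasible allocation and that share itself. The upper bound gives feasibility and the lower bound gives the welfare guarantee.

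(3) With indivisible items, a price equal to a bidder's budget does not make him indifferent, so ties cannot be broken against him. This was observed in~\cite{LX15}. Raising the price for one bidder at a time removes the problem. It also lets us handle valuations that are not concave. There we offer each bidder a single price, and the bidder whose price increase ends the auction is still served at his old price.

{\bf Further related work.}
Clinching auctions with public budgets and additive valuations were extended to matching constraints by Fiat et al.~\cite{FLSS} and to polymatroids by Goel et al.~\cite{GMP}. For these valuations and public budgets, liquid welfare ratios of $2$~\cite{DPL} and $\varphi$~\cite{LX15} are known for one divisible good, and Hirai and Sato~\cite{HS} obtain $2$ for integer polymatroids. Bhattacharya et al.~\cite{BCMX} elicit private budgets with randomized payments. Randomized auctions for liquid welfare have been given for online arrivals~\cite{EFV}, for several divisible goods in large markets~\cite{LX17}, and for submodular combinatorial auctions~\cite{FLP}.

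Several of our ingredients are known. The demand that we reserve for a bidder is, up to a constant factor on the budget, the demand in the market equilibrium auction of~\cite{DPL}. Uncompressed clinching prices are Clarke payments~\cite{Clarke,Ausubel}, and their relation to the greedy algorithm on matroids is due to Bikhchandani et al.~\cite{BVSV}. Pricing from the other bidders' reports while limiting each purchase appears in~\cite{BGN}, on which the auction of~\cite{DPL} is based. Withholding a constant fraction of the supply to obtain incentive compatibility appears in~\cite{CGG}. Mixing with an auction for the whole supply is taken from~\cite{LX15}.

Section~\ref{sec:def} fixes the model. Sections~\ref{sec:div} and~\ref{sec:indiv} treat diminishing marginal valuations in the divisible and the indivisible case. Section~\ref{sec:multi} treats one good and more general valuations. Proofs that are not given in the text are in the appendix.

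\section{Problem statement and definitions}
\label{sec:def}

The set of bidders is $I:=\{1,\dots,n\}$. Bidder $i$ has a private budget $b_i>0$ and a private valuation $v_i$, which is a nondecreasing function of the quantity he receives with $v_i(0)=0$. A public set $P$ lists the feasible vectors of quantities. An auction maps reported valuations and budgets to a vector $x\in P$ and payments $p$. Part of the supply may stay unsold.

\noindent
{\bf The divisible case.} The set $P\subseteq\mathbb{R}^n_{\geq0}$ is nonempty, compact, convex, and downward closed. Each $v_i$ is continuous and concave on $\mathbb{R}_{\geq 0}$. We write $c_i:=\max\{x_i\mid x\in P\}$. For example, assign the slots of several keywords fractionally, with a limit on the number of slots per bidder and keyword, and let $x_i$ be the number of clicks of bidder $i$. For any public click-through rates the attainable vectors form such a set.

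\noindent
{\bf The indivisible case.} Here $P=\{x\in\mathbb{Z}^n_{\geq0}\mid \sum_{i\in S}x_i\leq f(S)\ \forall S\subseteq I\}$, where $f$ is integer valued, monotone, and submodular with $f(\emptyset)=0$. We write $c_i:=f(\{i\})$. The marginal values $\Delta_i(k):=v_i(k)-v_i(k-1)$ are nonincreasing in $k$. For example, let each round have $m$ identical slots, and let bidder $i$ accept at most one slot in each round of a public set $S_i$. Then $f(S)=\sum_r\min\{m,|\{i\in S\mid r\in S_i\}|\}$.

\noindent
{\bf The multi-unit case.} There are $m$ identical units, so $P=\{x\in\mathbb{Z}_{\geq0}^n\mid\sum_i x_i\leq m\}$. Valuations need not be concave. We call $v_i$ \emph{subadditive} if $v_i(s+s')\leq v_i(s)+v_i(s')$ whenever $s+s'\leq m$.

\noindent
{\bf Properties of the auctions.} The utility of bidder $i$ is $v_i(x_i)-p_i$ if $p_i\leq b_i$, and $-\infty$ otherwise. An auction is \emph{incentive compatible} if reporting the true pair $(v_i,b_i)$ is a dominant strategy. Budgets may be overstated as well as understated. An auction is \emph{individually rational} if truthful bidders have nonnegative utility and all payments are nonnegative. A randomized auction has these properties \emph{universally} if it has them for every outcome of its random bits. We set
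\[
\bar v_i(s):=\min\{v_i(s),b_i\},\qquad \LW(x):=\sum_{i\in I}\bar v_i(x_i),\qquad \OPT:=\max_{x\in P}\LW(x).
\]
An auction has \emph{ratio} $\rho$ if $\OPT\leq\rho\,\LW(x)$ on every truthful input. For a randomized auction, $\LW(x)$ is replaced by its expectation.

\noindent
{\bf Menus.} A \emph{menu} is a set of quantities with nonnegative prices that contains the quantity $0$ at price $0$. A quantity is \emph{affordable} if its price is at most the bidder's budget. We use the following standard fact.

\begin{lem}\label{lem:menu}
Suppose that the menu of each bidder depends only on the reports of the others, and that he receives an affordable entry of maximum utility according to his own report. Then the auction is incentive compatible and individually rational.
\end{lem}
\begin{proof}
Every report yields an entry of the same menu. The true report yields a best entry, which is at least as good as the quantity $0$.
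\end{proof}

The choice among several best entries may depend on all reports.

\noindent
{\bf The price clock.} In Sections~\ref{sec:indiv} and~\ref{sec:multi} we fix a parameter $\gamma>1$. At time $t\in\mathbb{Z}$ the price for bidder $i$ is
\[
\pi_i(t):=\gamma^{\lfloor (t+i)/n\rfloor}.
\]
From time $t$ to time $t+1$ exactly one price changes. It is a lowest price at time $t$, and it is multiplied by $\gamma$. At any time, the highest price is at most $\gamma$ times the lowest.

\section{Deterministic auction for the divisible case}
\label{sec:div}

Let $\varphi:=(1+\sqrt5)/2$. We use the identities $1+\varphi=\varphi^2$ and $1-\varphi^{-2}=\varphi^{-1}$. For a concave or convex function $h$, we write $h^+$ and $h^-$ for its right and left derivative.

\subsection{A bound on the optimal liquid welfare}

At a price $\pi$ per unit, we reserve for bidder $i$ the quantity that he would like to buy, but at most $\varphi b_i/\pi$. This is the demand of the \emph{proxy valuation}
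\[
g_i(y):=\int_0^y\min\Bigl\{v_i^+(s),\frac{\varphi b_i}{s}\Bigr\}\,ds .
\]
The function $g_i$ is continuous, concave, and nondecreasing. Its one-sided derivatives are $g_i^{\pm}(y)=\min\{v_i^{\pm}(y),\varphi b_i/y\}$, where $\varphi b_i/0:=\infty$. We fix a maximizer $y$ of $\sum_i g_i(y_i)$ over $P$ and call it the \emph{reference allocation}.

\begin{lem}\label{lem:divbound}
$\OPT\leq\sum_{i\in I}\min\{v_i(y_i),\varphi^2 b_i\}$.
\end{lem}

\subsection{The auction}

For $0\leq s\leq c_i$, let
\[
W_i(s):=\max\Bigl\{\sum_{j\neq i}g_j(x_j)\Bigm| x\in P,\ x_i=s\Bigr\},\qquad E_i(s):=W_i(0)-W_i(s).
\]
The derivative of $E_i$ at $s$ is the price at which the demands of the others leave the quantity $s$ to bidder $i$. Thus, this convex program plays the role of the linear program in~\cite{CHLS}.

The function $W_i$ is concave because $P$ is convex, and nonincreasing because $P$ is downward closed. It is upper semicontinuous by compactness, and being concave on an interval it is therefore continuous. Hence $E_i$ is continuous, convex, and nondecreasing with $E_i(0)=0$. By the choice of $y$,
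\begin{equation}\label{eq:local}
y_i\ \text{ maximizes }\ g_i(s)-E_i(s)\ \text{ over }[0,c_i].
\end{equation}

Algorithm~\ref{alg:div} compresses this schedule. The marginal price at quantity $s$ is the clinching price at quantity $\varphi^2s$.

\begin{algorithm}
\caption{Auction for the Divisible Case.}
\label{alg:div}
\begin{algorithmic}[1]
\Procedure{Divisible}{$P,v,b$}
\State compute the reference allocation $y$
\For{$i\in I$}
\State offer each $s\in[0,\varphi^{-2}c_i]$ at the price $T_i(s):=\varphi^{-2}E_i(\varphi^2 s)$
\State $x_i\gets$ the largest maximizer of $v_i-T_i$ among the affordable offers $s\leq y_i$
\State $p_i\gets T_i(x_i)$
\EndFor
\State \textbf{return} $(x,p)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The maximizer exists by continuity. The menu of bidder $i$ does not depend on his report, but the restriction $s\leq y_i$ does. The next lemma shows that this restriction costs him nothing.

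\begin{lem}\label{lem:divsandwich}
(a) The quantity $x_i$ maximizes $v_i-T_i$ among \emph{all} affordable offers. (b) It holds that $\varphi^{-2}y_i\leq x_i\leq y_i$.
\end{lem}
\begin{proof}
(a) Let $s>y_i$ be an affordable offer. Then $y_i$ is an affordable offer too, and $y_i<c_i$. Set $\pi:=E_i^+(y_i)$. By~\eqref{eq:local},
\[
\min\{v_i^+(y_i),\varphi b_i/y_i\}\leq\pi .
\]
For $\varphi^{-2}y_i\leq s'<s$ we have $T_i^+(s')=E_i^+(\varphi^2s')\geq\pi$. If $y_i>0$ and $\varphi b_i/y_i\leq\pi$, then $\pi>0$ and
\[
T_i(s)\geq\pi\,(s-\varphi^{-2}y_i)>\pi\,(1-\varphi^{-2})\,y_i=\pi y_i/\varphi\geq b_i,
\]
so $s$ is not affordable. Therefore $v_i^+(y_i)\leq\pi$. Then $v_i-T_i$ is nonincreasing on $[y_i,s]$, and the offer $y_i$ is at least as good as $s$.

(b) The upper bound holds by definition. For the lower bound assume $y_i>0$, and set $\mu:=g_i^-(y_i)$. By~\eqref{eq:local} we have $E_i^-(y_i)\leq\mu$. Hence, for $0\leq s<\varphi^{-2}y_i$,
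\[
T_i^+(s)=E_i^+(\varphi^2s)\leq\mu\leq v_i^-(y_i)\leq v_i^+(s).
\]
So $v_i-T_i$ is nondecreasing on $[0,\varphi^{-2}y_i]$. All these offers are affordable, because $T_i(\varphi^{-2}y_i)\leq\varphi^{-2}\mu y_i\leq b_i/\varphi$. The largest maximizer is therefore at least $\varphi^{-2}y_i$.
\end{proof}

\begin{thm}\label{thm:div}
In the divisible case, Algorithm~\ref{alg:div} is deterministic, incentive compatible, and individually rational. It has ratio $\varphi^2=(3+\sqrt5)/2$.
\end{thm}
\begin{proof}
We have $x\in P$ because $x\leq y$. Lemma~\ref{lem:menu} applies by Lemma~\ref{lem:divsandwich}(a). By Lemma~\ref{lem:divsandwich}(b) and concavity, $v_i(y_i)\leq\varphi^2v_i(x_i)$. Hence $\min\{v_i(y_i),\varphi^2b_i\}\leq\varphi^2\bar v_i(x_i)$, and Lemma~\ref{lem:divbound} gives the ratio.
\end{proof}

The analysis is tight for this auction. A single bidder with an additive valuation and a large budget receives exactly a $\varphi^{-2}$ fraction of the supply.

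\section{Deterministic clinching auction for the indivisible case}
\label{sec:indiv}

We cannot round the outcome of Section~\ref{sec:div}, since a lottery would give up determinism and would change the expected value of a bidder with a concave valuation. Instead, we run the clinching test on the price clock.

For $1\leq k\leq c_i$ define the \emph{proxy bid} for the $k$-th unit, and the demand at time $t$, by
\[
a_i(k):=\min\Bigl\{\Delta_i(k),\frac{b_i}{\lceil k/2\rceil}\Bigr\},\qquad d_i(t):=|\{k\mid a_i(k)\geq\pi_i(t)\}| .
\]
The bids $a_i(k)$ are nonincreasing in $k$, and $d_i(t)$ is nonincreasing in $t$. For a vector $d$ let $R(d):=\max\{\sum_j x_j\mid x\in P,\ x\leq d\}$. In the sponsored search example this is the size of a maximum $B$-matching. The number of units that the others cannot absorb at time $t$ is
\[
r_i(t):=R(c_i,d_{-i}(t))-R(0,d_{-i}(t)).
\]
The \emph{clinching price} of the $k$-th unit is
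\[
\theta_i(k):=\inf\{\pi_i(t)\mid r_i(t)\geq k\}\qquad(1\leq k\leq c_i).
\]
It is finite, because all demands vanish for large $t$ and then $r_i(t)=c_i$. It is nondecreasing in $k$, and it does not depend on the report of bidder $i$.

The reference allocation $y$ gives bidder $i$ those units $k$ with $a_i(k)>0$ and $a_i(k)\geq\theta_i(k)$. They form an initial segment $1,\dots,y_i$.

\begin{algorithm}
\caption{Clinching Auction for the Indivisible Case.}
\label{alg:indiv}
\begin{algorithmic}[1]
\Procedure{Indivisible}{$P,v,b,\gamma$}
\For{$i\in I$}
\State compute $\theta_i(1),\dots,\theta_i(c_i)$ and $y_i$
\State offer each $s\in\{0,\dots,\lceil c_i/2\rceil\}$ at the price $T_i(s):=\sum_{k=1}^s\theta_i(2k-1)$
\State $x_i\gets$ the largest maximizer of $v_i-T_i$ among the affordable offers $s\leq y_i$
\State $p_i\gets T_i(x_i)$
\EndFor
\State \textbf{return} $(x,p)$
\EndProcedure
\end{algorithmic}
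\end{algorithm}

The demands change at most $\sum_i c_i$ times. Hence the number of evaluations of $R$ is polynomial in $n$ and $\sum_i c_i$.

\begin{lem}\label{lem:indivbound}
It holds that $y\in P$ and $\OPT\leq\gamma\sum_{i\in I}\min\{v_i(y_i),3b_i\}$.
\end{lem}

\begin{lem}\label{lem:indivsandwich}
(a) The quantity $x_i$ maximizes $v_i-T_i$ among \emph{all} affordable offers. (b) It holds that $\lceil y_i/2\rceil\leq x_i\leq y_i$.
\end{lem}
\begin{proof}
(a) Let $s$ be the smallest maximizer among all affordable offers. It suffices to show $s\leq y_i$, so assume $s\geq1$. The offer $s-1$ is affordable and strictly worse. Thus
\[
\Delta_i(s)>\theta_i(2s-1)\geq\theta_i(s)\geq0 .
\]
Exactly $\lceil s/2\rceil$ of the indices $k\leq s$ satisfy $2k-1\geq s$. Hence $b_i\geq T_i(s)\geq\lceil s/2\rceil\,\theta_i(s)$. Together these give $a_i(s)>0$ and $a_i(s)\geq\theta_i(s)$, that is, $s\leq y_i$.

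(b) Assume $y_i\geq1$, and let $h:=\lceil y_i/2\rceil$. For $k\leq h$ we have $2k-1\leq y_i$, and therefore
\[
\theta_i(2k-1)\leq\theta_i(y_i)\leq a_i(y_i)\leq\min\{\Delta_i(k),\,b_i/h\}.
\]
So the offers $0,\dots,h$ are affordable, and $v_i-T_i$ is nondecreasing on them. It follows that $x_i\geq h$.
\end{proof}

\begin{thm}\label{thm:indiv}
In the indivisible case, Algorithm~\ref{alg:indiv} is deterministic, incentive compatible, and individually rational. It has ratio $3\gamma$.
\end{thm}
\begin{proof}
We have $x\leq y\in P$, and Lemma~\ref{lem:menu} applies by Lemma~\ref{lem:indivsandwich}(a). By Lemma~\ref{lem:indivsandwich}(b) and concavity, $v_i(y_i)\leq2v_i(x_i)$. Hence $\min\{v_i(y_i),3b_i\}\leq3\bar v_i(x_i)$, and Lemma~\ref{lem:indivbound} gives the ratio.
\end{proof}

\section{The multi-unit case without diminishing marginal valuations}
\label{sec:multi}

If $v_i$ is not concave, marginal prices no longer determine what bidder $i$ buys. We therefore keep only one entry of his clinching schedule. Fix a cap $q\in\{1,\dots,m\}$. We wait until the others leave $q$ units to bidder $i$, and we offer him up to $q$ units at his price at that time.

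For a price $z>0$, let $d_i(z)$ be the largest maximizer of $v_i(s)-zs$ over all $s\in\{0,\dots,q\}$ with $zs\leq b_i$. Let $d_i(0)$ be the smallest maximizer of $v_i$ on $\{0,\dots,q\}$. Since $b_i>0$, we have $d_i(z)=d_i(0)$ for all sufficiently small $z>0$.

The function $d_i$ is nonincreasing. Indeed, let $0<z<z'$, $s:=d_i(z)$, and $s':=d_i(z')$, and suppose $s<s'$. Both quantities are affordable at both prices. Then $v_i(s')-v_i(s)\geq z'(s'-s)>z(s'-s)$, which contradicts the choice of $s$.

We add the time $t=-\infty$, with $\pi_i(-\infty):=0$ for all $i$.

\begin{algorithm}
\caption{Auction for the Multi-Unit Case.}
\label{alg:multi}
\begin{algorithmic}[1]
\Procedure{MultiUnit}{$m,q,v,b,\gamma$}
\For{$i\in I$}
\State $t_i\gets$ the first time $t\in\mathbb{Z}\cup\{-\infty\}$ with $\sum_{j\neq i}d_j(\pi_j(t))\leq m-q$
\State offer each $s\in\{0,\dots,q\}$ at the price $s\,\pi_i(t_i)$
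\State $x_i\gets d_i(\pi_i(t_i));\ \ p_i\gets x_i\,\pi_i(t_i)$
\EndFor
\State \textbf{return} $(x,p)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The times $t_i$ exist, because demands are constant for small prices and vanish for large prices. By Lemma~\ref{lem:menu}, the auction is incentive compatible and individually rational for all nondecreasing valuations. It is also feasible. Let $i$ be a bidder with the smallest $t_i$. Then $x_i\leq q$ and
\[
\sum_{j\neq i}x_j\leq\sum_{j\neq i}d_j(\pi_j(t_i))\leq m-q .
\]

\begin{lem}\label{lem:prices}
There are prices $z_1,\dots,z_n\geq0$ such that $x_i\geq d_i(z_i)$ for all $i\in I$ and
\[
(m-q+1)\max_{i\in I}z_i\leq\gamma\sum_{i\in I}z_i\,d_i(z_i).
\]
\end{lem}
\begin{proof}
Let $t^*$ be the first time at which the demand of \emph{all} bidders is at most $m-q$. Then $t_i\leq t^*$ for every $i$. If $t^*=-\infty$, take $z_i:=0$ for all $i$.

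Otherwise set $z_i:=\pi_i(t^*-1)$, and let $\ell$ be the bidder whose price changes from time $t^*-1$ to time $t^*$. For $i\neq\ell$ we have $\pi_i(t_i)\leq\pi_i(t^*)=z_i$. The bidders other than $\ell$ have the same demands at the times $t^*-1$ and $t^*$. Thus $t_\ell\leq t^*-1$, and $\pi_\ell(t_\ell)\leq z_\ell$ as well. This shows $x_i\geq d_i(z_i)$ for all $i$.

Finally, $\sum_i d_i(z_i)\geq m-q+1$ by the choice of $t^*$, and every $z_i$ is at least $\max_j z_j/\gamma$.
\end{proof}

The next lemma compares the outcome with vectors that may exceed the supply.

\begin{lem}\label{lem:compare}
Let $y\in\{0,\dots,m\}^n$ and $\kappa\geq\gamma\sum_i y_i/(m-q+1)$.
\begin{itemize}
\item[(a)] If $y_i\leq q$ for all $i$, then $\LW(y)\leq(1+\kappa)\,\LW(x)$.
\item[(b)] If all valuations are subadditive and $y_i\leq2q$ for all $i$, then $\LW(y)\leq\max\{2,1+\kappa\}\,\LW(x)$.
\end{itemize}
\end{lem}

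\begin{thm}\label{thm:subadd}
In the multi-unit case with subadditive valuations, Algorithm~\ref{alg:multi} with $q=\lceil m/2\rceil$ is deterministic, incentive compatible, and individually rational. It has ratio $1+2\gamma$.
\end{thm}
\begin{proof}
We have $m\leq2q$ and $m-q+1>m/2$. Apply Lemma~\ref{lem:compare}(b) with $\kappa=2\gamma$ to an optimal allocation.
\end{proof}

For arbitrary valuations, Lemma~\ref{lem:compare}(a) shows that the same deterministic auction is within a factor $1+2\gamma$ of every allocation in which no bidder gets more than $\lceil m/2\rceil$ units. At most one bidder can get more, and a single-item auction takes care of him.

\begin{thm}\label{thm:general}
In the multi-unit case with arbitrary nondecreasing valuations, there is a universally incentive compatible and individually rational auction that uses two random bits and has ratio $4\gamma$.
\end{thm}

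The auctions of~\cite{DPL,LX15} were stated for one divisible good. That setting reduces to ours.

\begin{cor}\label{cor:divisible}
For one divisible good and every $\epsilon>0$, there is a deterministic, incentive compatible, and individually rational auction with ratio $3+\epsilon$ for subadditive valuations. For arbitrary nondecreasing valuations there is a randomized auction with ratio $4+\epsilon$ that has these properties universally.
\end{cor}

We do not know whether the two random bits in Theorem~\ref{thm:general} can be removed.

\newpage
\newpage
\appendix

\section{Proof of Lemma~\ref{lem:divbound}}

Let $x\in P$ be arbitrary. Set $\mu_i:=g_i^+(y_i)$ if $x_i>y_i$, set $\mu_i:=g_i^-(y_i)$ if $x_i<y_i$, and set $\mu_i:=0$ otherwise. The function $\lambda\mapsto\sum_i g_i(y_i+\lambda(x_i-y_i))$ attains its maximum over $[0,1]$ at $\lambda=0$. Its right derivative at $0$ is therefore nonpositive:
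\[
\sum_{i\in I}\mu_i(x_i-y_i)\leq0 .
\]
The terms with $x_i<y_i$ are finite because $\mu_i\leq\varphi b_i/y_i$, so all terms are finite. It follows that $\LW(x)\leq\sum_i Q_i$, where $Q_i:=\bar v_i(x_i)-\mu_i(x_i-y_i)$. We show that $Q_i\leq v_i(y_i)$ and $Q_i\leq\varphi^2b_i$. This is clear if $x_i=y_i$.

{\bf Case 1:} $x_i<y_i$. Since $\mu_i\leq v_i^-(y_i)$, concavity gives
\[
Q_i\leq v_i(x_i)+v_i^-(y_i)(y_i-x_i)\leq v_i(y_i).
\]
Since $\mu_i\leq\varphi b_i/y_i$, we also have $Q_i\leq b_i+\mu_iy_i\leq(1+\varphi)b_i=\varphi^2b_i$.

{\bf Case 2:} $x_i>y_i$. Here $Q_i\leq b_i$. If $\mu_i=v_i^+(y_i)$, then concavity gives
\[
Q_i\leq v_i(x_i)-v_i^+(y_i)(x_i-y_i)\leq v_i(y_i).
\]
Otherwise $y_i>0$ and $v_i^+(y_i)>\varphi b_i/y_i$. Then $v_i(y_i)\geq y_i\,v_i^+(y_i)>b_i\geq Q_i$.

Taking an optimal $x$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:indivbound}}

We call the pairs $(i,k)$ with $1\leq k\leq c_i$ \emph{units}. The \emph{count vector} of a set of units lists how many units of each bidder it contains. We use three standard facts.
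\begin{itemize}
\item[(F1)] The sets of units whose count vector lies in $P$ are the independent sets of a matroid. A set with count vector $d$ has rank $R(d)$~\cite[Chapter~44]{Schrijver}.
\item[(F2)] Scan the elements of a matroid in an order of nonincreasing weight, and select each element that increases the rank of the elements scanned before it. The selected elements form a basis of maximum weight~\cite[Chapter~40]{Schrijver}.
\item[(F3)] For any two bases $X'$ and $Y$ of a matroid there is a bijection $\sigma:X'\setminus Y\to Y\setminus X'$ such that $Y-\sigma(e)+e$ is a basis for every $e\in X'\setminus Y$~\cite{Brualdi}.
\end{itemize}
Submodularity of the rank has two consequences. First, $r_i(t)$ is nondecreasing in $t$. Second, the differences $R(k,d_{-i})-R(k-1,d_{-i})\in\{0,1\}$ are nonincreasing in $k$. Hence
\begin{equation}\label{eq:rank}
R(k,d_{-i}(t))>R(k-1,d_{-i}(t))\quad\Longleftrightarrow\quad k\leq r_i(t).
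\end{equation}

Let $L$ be the set of units with $a_i(k)>0$, and restrict the matroid to $L$. For $(i,k)\in L$, let $w(i,k)$ be the largest integer power of $\gamma$ that is at most $a_i(k)$. Let $Y:=\{(i,k)\mid k\leq y_i\}\subseteq L$.

\paragraph{The set $Y$ is a basis of maximum weight.}
For $(i,k)\in L$, let $\tau(i,k)$ be the last time $t$ with $\pi_i(t)\leq a_i(k)$. Then $w(i,k)=\pi_i(\tau(i,k))$, and bidder $i$ is the one whose price rises right after time $\tau(i,k)$. So units of different bidders have different values of $\tau$. Moreover, $w(i,k)$ is the lowest price at time $\tau(i,k)$, and the lowest price is nondecreasing in time.

Scan $L$ by decreasing $\tau$, and break ties by increasing $k$. This is an order of nonincreasing weight. Fix $(i,k)\in L$, and write $\tau=\tau(i,k)$. The units scanned before it are the first $k-1$ units of bidder $i$ and the first $d_j(\tau)$ units of every bidder $j\neq i$. By~\eqref{eq:rank}, the unit $(i,k)$ is selected if and only if $r_i(\tau)\geq k$.

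This condition is equivalent to $\theta_i(k)\leq a_i(k)$. If $r_i(\tau)\geq k$, then $\theta_i(k)\leq\pi_i(\tau)\leq a_i(k)$. Conversely, let $\theta_i(k)\leq a_i(k)$. The infimum that defines $\theta_i(k)$ is either attained or zero, and $a_i(k)>0$. So there is a time $t$ with $r_i(t)\geq k$ and $\pi_i(t)\leq a_i(k)$. Then $t\leq\tau$, and hence $r_i(\tau)\geq k$.

Thus the selected set is $Y$. By (F2) it is a basis of maximum weight, and in particular $y\in P$.

\paragraph{An exchange inequality.}
Let $x\in P$ be arbitrary, and let $X:=\{(i,k)\in L\mid k\leq x_i\}$. Extend $X$ to a basis $X'$, and take $\sigma$ from (F3). Consider $e\in X\setminus Y$, and write $\sigma(e)=(j,k)$. Since $(j,k)\in Y\setminus X$, we have $x_j<k\leq y_j$.

The set $Y-(j,y_j)+e$ has the same count vector as $Y-\sigma(e)+e$, so it is a basis too. As $Y$ has maximum weight, $w(e)\leq w(j,y_j)\leq a_j(y_j)$. The proxy bid of $e$ is at most $\gamma\,w(e)$. Moreover, $\sigma$ maps at most $y_j-x_j$ elements of $X\setminus Y$ to units of bidder $j$. Units outside $L$ have proxy bid $0$. Therefore
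\begin{equation}\label{eq:exchange}
\sum_{i:\,x_i>y_i}\ \sum_{k=y_i+1}^{x_i}a_i(k)\ \leq\ \gamma\sum_{j:\,x_j<y_j}(y_j-x_j)\,a_j(y_j).
\end{equation}

\paragraph{The bound on $\OPT$.}
The function $\bar v_i$ is concave, so $\bar v_i(k)-\bar v_i(k-1)\leq\bar v_i(k)/k\leq b_i/k$. This difference is also at most $\Delta_i(k)$, and hence it is at most $a_i(k)$. With~\eqref{eq:exchange} we obtain
\[
\LW(x)\leq\sum_{i:\,x_i\geq y_i}\bar v_i(y_i)+\gamma\sum_{j:\,x_j<y_j}\bigl(\bar v_j(x_j)+(y_j-x_j)\,a_j(y_j)\bigr).
\]
Consider a term of the second sum. It is at most $v_j(x_j)+(y_j-x_j)\Delta_j(y_j)\leq v_j(y_j)$. It is also at most $b_j+y_jb_j/\lceil y_j/2\rceil\leq3b_j$. A term of the first sum is at most $\min\{v_i(y_i),b_i\}$. Taking an optimal $x$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:compare}}

Let $h:=1$ in case (a) and $h:=2$ in case (b). Take the prices $z_i$ of Lemma~\ref{lem:prices}, and abbreviate $d_i:=d_i(z_i)$. The quantity $d_i$ is affordable at the price $z_i$ and has nonnegative utility. Also $d_i\leq x_i$. Therefore
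\begin{equation}\label{eq:paid}
z_id_i\leq\bar v_i(d_i)\leq\bar v_i(x_i).
\end{equation}
Let $u_i:=v_i(d_i)-z_id_i\geq0$. For every $s\leq q$ we have $\bar v_i(s)\leq u_i+z_is$. If $z_is\leq b_i$, this follows from the optimality of $d_i$. Otherwise it follows from $\bar v_i(s)\leq b_i<z_is$.

In case (b), the function $\bar v_i$ is subadditive, and $y_i$ is the sum of two quantities that are at most $q$. Hence in both cases
\begin{equation}\label{eq:surplus}
\bar v_i(y_i)\leq h\,u_i+z_iy_i .
\end{equation}
By Lemma~\ref{lem:prices} and the choice of $\kappa$,
\begin{equation}\label{eq:cost}
\sum_{i\in I}z_iy_i\leq\kappa\sum_{i\in I}z_id_i .
\end{equation}

Let $S:=\{i\in I\mid v_i(d_i)\geq b_i\}$. For $i\in S$ we use $\bar v_i(y_i)\leq b_i=\bar v_i(d_i)$, and for $i\notin S$ we use~\eqref{eq:surplus}. Together with~\eqref{eq:cost} this gives
\[
\LW(y)\leq\sum_{i\in S}\bigl(\bar v_i(d_i)+\kappa z_id_i\bigr)+\sum_{i\notin S}\bigl(h\,u_i+\kappa z_id_i\bigr).
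\]
By~\eqref{eq:paid}, a term with $i\in S$ is at most $(1+\kappa)\,\bar v_i(x_i)$. For $i\notin S$ we have $u_i+z_id_i=v_i(d_i)=\bar v_i(d_i)$, so the term is at most $\max\{h,\kappa\}\,\bar v_i(x_i)$. Thus $\LW(y)\leq\max\{h,1+\kappa\}\,\LW(x)$, which proves both (a) and (b). \qed

\section{Proof of Theorem~\ref{thm:general}}

With probability $3/4$, run Algorithm~\ref{alg:multi} with $q=\lceil m/2\rceil$. Denote its liquid welfare by $A_1$. With probability $1/4$, treat the whole supply as one item of value $v_i(m)$ to bidder $i$, and run Algorithm~\ref{alg:multi} with supply $1$ and cap $1$. Denote its liquid welfare by $A_2$. Both auctions are deterministic, incentive compatible, and individually rational.

We first show that $\bar v_i(m)\leq\gamma A_2$ for every bidder $i$. Apply Lemma~\ref{lem:prices} to the second auction. If $d_i(z_i)=1$, then bidder $i$ wins and $A_2=\bar v_i(m)$. If $d_i(z_i)=0$, then $\bar v_i(m)\leq z_i$. By Lemma~\ref{lem:prices} and~\eqref{eq:paid},
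\[
z_i\leq\gamma\sum_{j\in I}z_jd_j(z_j)\leq\gamma A_2 .
\]

In an optimal allocation, at most one bidder receives more than $\lceil m/2\rceil$ units. He contributes at most $\gamma A_2$. By Lemma~\ref{lem:compare}(a) with $\kappa=2\gamma$, the others contribute at most $(1+2\gamma)A_1$. Hence
\[
\OPT\leq(1+2\gamma)A_1+\gamma A_2\leq4\gamma\Bigl(\frac34A_1+\frac14A_2\Bigr). \tag*{\qed}
\]

\section{Proof of Corollary~\ref{cor:divisible}}

Let the good have size $1$, and fix $\delta>0$. Cut the good into $m$ equal units, where $m\geq n/\delta$ is even, and set $q:=m/2$. The auctions of Theorems~\ref{thm:subadd} and~\ref{thm:general} use the valuations only at multiples of $1/m$. They remain incentive compatible and individually rational.

Let $\xi$ be any division of the good, and set $y_i:=\lceil m\xi_i\rceil$. Then $y_i\leq m=2q$ and $\sum_i y_i\leq(1+\delta)m$. By monotonicity, the liquid welfare of $y$ is at least that of $\xi$. We may take $\kappa=2\gamma(1+\delta)$ in Lemma~\ref{lem:compare}. For subadditive valuations, part (b) gives the ratio $1+2\gamma(1+\delta)$.

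For arbitrary valuations, at most one bidder has $\xi_i>1/2$, and all others have $y_i\leq q$. As in the proof of Theorem~\ref{thm:general}, the liquid welfare of $\xi$ is at most $(1+\kappa)A_1+\gamma A_2$. This gives the ratio $4\gamma(1+\delta)$. Choosing $\gamma$ close to $1$ and $\delta$ close to $0$ yields both claims. \qed

\end{document}
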